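\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CB}{\operatorname{CB}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tr}{\operatorname{tr}}

\title{Fusion Products of Twisted Modules in Permutation Orbifolds\\ without Rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
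\maketitle

\begin{abstract}
Let $V$ be a $C_2$-cofinite vertex operator algebra, not necessarily rational, and let $g,h\in S_k$ be arbitrary. We compute the fusion product of any $g$-twisted $V^{\otimes k}$-module with any $h$-twisted one. When $V$ is also simple and self-dual, we extend the $S$-matrix formula of Dong, Xu and Yu to the composition factors of this product, and we find exactly which pairs $(g,h)$ satisfy the extended formula.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper takes up the problem studied by Dong, Xu and Yu in \cite{DXY}. The symmetric group $S_k$ acts on the tensor power $V^{\otimes k}$ of a vertex operator algebra $V$, and one wants to express the fusion of twisted $V^{\otimes k}$-modules through the representation theory of $V$.

The twisted modules themselves were constructed by Barron, Dong and Mason \cite{BDM}. If $g$ has $d$ cycles, their construction turns a $V^{\otimes d}$-module $M$ into a $g$-twisted module $T_g(M)$, and every $g$-twisted module arises in this way.

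For rational $V$ the problem has been solved. The product of an untwisted and a twisted module was found in \cite{DLXY}. The main theorem of \cite{DXY} gives the product of a $g^s$-twisted and a $g^r$-twisted module in terms of the $S$-matrix of $V$; another proof appears in \cite{JS}. The most general result is due to Gui \cite{G}. Developing the use of branched coverings in \cite{Ba,BS}, he obtained the fusion rules for all permutations when $V$ is rational and $C_2$-cofinite. Categorical counterparts are given in \cite{BJ,De}. Gui's correspondence between twisted and untwisted conformal blocks holds for any $V$, but it is proved for direct sums of tensor products of $V$-modules, and the general case is listed in \cite{G} as a problem. Such modules are not closed under fusion when $V$ is not rational (Remark \ref{rem:k2}).

Here we remove rationality. Let $V$ be $C_2$-cofinite, and let $g$, $h$, $gh$ have $d$, $m$, $q$ cycles. The computation splits over the orbits of $\langle g,h\rangle$, so suppose that this group is transitive, and put $\gamma=(k+2-d-m-q)/2$. Theorem \ref{thm:main} states that for all modules $M$ and $N$,
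\begin{equation}\label{eq:intro1}
T_g(M)\boxtimes T_h(N)\cong T_{gh}\Big(\delta_q\big(\LL^{\boxtimes\gamma}\boxtimes\mu_{d+m}(M\otimes N)\big)\Big).
\end{equation}
In this formula $\mu_n$ is the $n$-fold fusion product over $V$, the functor $\delta_q$ is left adjoint to $W\mapsto\mu_q(W')'$, and $\LL=\mu_2\delta_2(V)$. The algebra $V$ need not be simple or self-dual.

Now let $V$ also be simple and self-dual. Let $M^i$, $i\in I$, be its irreducible modules, with $M^0=V$ and $M^{i'}=(M^i)'$. Let $P^i$ be the projective cover of $M^i$, and let $J\subset I$ index the irreducible modules that are projective. The $S$-transform of a trace function may involve pseudo-traces, but its coefficient at the trace function of $M^j$, $j\in J$, is well defined. We denote this coefficient by $S_{i,j}$ for $M^i$ and by $\widehat S_{i,j}$ for $P^i$. Write $T_g^{i_1,\dots,i_d}=T_g(M^{i_1}\otimes\cdots\otimes M^{i_d})$. Theorem \ref{thm:S} gives the composition multiplicities
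\begin{equation}\label{eq:intro2}
\big[T_g^{i_1,\dots,i_d}\boxtimes T_h^{j_1,\dots,j_m}:T_{gh}^{t_1,\dots,t_q}\big]
=\sum_{j\in J}\frac{S_{i_1,j}\cdots S_{i_d,j}\,S_{j_1,j}\cdots S_{j_m,j}\,\widehat S_{t_1',j}\cdots\widehat S_{t_q',j}}{S_{0,j}^{\,k}}.
\end{equation}
More precisely, \eqref{eq:intro2} holds for all labels if and only if $k>d+m$ or $V$ is rational. For rational $V$ we have $J=I$ and $\widehat S=S$, and we recover the formula of \cite{DXY}. The pairs in the main theorem of \cite{DXY} satisfy $k>d+m$ whenever $k\ge3$.

The proof of \eqref{eq:intro1} combines an extension of Gui's correspondence with the sewing-factorization theorem of Gui and Zhang \cite{GZ3}. Formula \eqref{eq:intro2} comes from a Verlinde formula in arbitrary genus for conformal blocks with projective insertions (Proposition \ref{prop:verlinde}). Its proof uses McRae's theorems on $S$-transforms \cite{Mc1} and on rigidity \cite{Mc3}, the latter a recent preprint. It also uses the Higman ideal, whose role in Verlinde-type formulas was recognized by Cohen and Westreich \cite{CW} and by Gainutdinov and Runkel \cite{GR2}; see \cite{CG,GR1} for related work. We do not need the $C_2$-cofiniteness of the fixed-point algebra, which is now available for simple $V$ \cite{R}.

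Section 2 collects definitions and the results that we quote. Section 3 identifies twisted intertwining maps with conformal blocks on a covering. Section 4 proves the two formulas above. Section 5 treats products of several factors, in particular $T_g(V)^{\boxtimes k}$. Section 6 works out the triplet algebras.

\section{Preliminaries}

\subsection{Twisted modules and intertwining maps}

All vertex operator algebras are graded by the nonnegative integers. Weak twisted modules are defined as in \cite{DXY}. On a weak $g$-twisted module for a vertex operator algebra $U$ one has
\begin{equation}\label{eq:mono}
Y(u,e^{2\pi\mathrm i}z)=Y(g^{-1}u,z).
\end{equation}
We use two standard consequences of the twisted Jacobi identity (see \cite{Li}). If $K\ge0$ and $u_nv=0$ for $n\ge K$, then
\begin{gather}
(z-z')^KY(u,z)Y(v,z')=(z-z')^KY(v,z')Y(u,z),\label{eq:loc}\\
Y(u_{K-1-j}v,z)=\frac1{j!}\,\partial_z^j\Big((z-z')^KY(u,z)Y(v,z')\Big)\Big|_{z'=z}\qquad(j\ge0).\label{eq:prod}
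\end{gather}

By a \emph{module}, twisted or not, we mean a weak module of finite length that is the direct sum of finite-dimensional generalized eigenspaces of $L(0)$, the real parts of the eigenvalues being bounded below. The graded dual of $W$ is denoted by $W'$.

Let $g,h$ generate a finite group $G$ of automorphisms of $U$. Let $W_1,W_2,W_3$ be modules twisted by $g,h,gh$ respectively, and set $\mathcal W=W_1\otimes W_2\otimes W_3'$. Define
\[
Y_1(u,z)=Y_{W_1}(u,z-1),\qquad Y_0(u,z)=Y_{W_2}(u,z),\qquad Y_\infty(u,z)=Y_{W_3}(u,z)^{\mathrm t},
\]
each acting on its own factor of $\mathcal W$; here $\mathrm t$ is the transpose. Put $\zeta_1=z-1$, $\zeta_0=z$ and $\zeta_\infty=1/z$. Then $Y_x(u,z)w\in\mathcal W((\zeta_x^{1/|G|}))$ for $x\in\{0,1,\infty\}$.

Let $D$ be the lower half-plane, on which we take $\arg z$ and $\arg(z-1)$ in $(-\pi,0)$. Let $\cO$ be the algebra of holomorphic functions on $D$ that continue analytically along every path in $\C\setminus\{0,1\}$. We say that $f\in\cO$ has a given series as its \emph{expansion at $x$} if the series converges to $f$ on the part of $D$ near $x$.

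\begin{definition}\label{def:int}
An \emph{intertwining map} of type $\binom{W_3}{W_1\,W_2}$ is a linear functional $\psi$ on $\mathcal W$ such that every $u\in U$ has the following property.
\begin{itemize}
\item[$(*)$] For each $w\in\mathcal W$ there is $f_{u,w}\in\cO$ whose expansion at $x$ is $\psi(Y_x(u,z)w)$ for all $x\in\{0,1,\infty\}$.
\end{itemize}
These maps form a space $\mathcal I\binom{W_3}{W_1\,W_2}$. The \emph{fusion product} $W_1\boxtimes W_2$ is a $gh$-twisted module representing the functor $W_3\mapsto\mathcal I\binom{W_3}{W_1\,W_2}$.
\end{definition}

This is the notion of twisted intertwining operator in \cite{H2,G}, evaluated at the point $1$. Thus $\psi(w_1\otimes w_2\otimes w_3')=\langle w_3',\mathcal Y(w_1,1)w_2\rangle$, and $\mathcal Y$ is recovered as $\mathcal Y(w_1,y)=y^{L(0)}\mathcal Y(y^{-L(0)}w_1,1)y^{-L(0)}$. If $g$ and $h$ commute and $u$ is a common eigenvector, $(*)$ says that the three series are expansions of one rational function times fixed powers of $z$ and $z-1$. That is the Jacobi identity used in \cite{DXY}.

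\subsection{The category of $V^{\otimes n}$-modules}\label{ss:cat}

Let $V$ be $C_2$-cofinite, let $\cC_n$ be the category of $V^{\otimes n}$-modules, and put $\cC=\cC_1$. Then $\cC$ is a finite abelian category, and it is braided monoidal under the right exact product $\boxtimes$. Moreover, $\cC_n$ is the Deligne product of $n$ copies of $\cC$ \cite{H1,Mc2}.

Consequently, the irreducible objects of $\cC_n$, their projective covers and their injective hulls are tensor products of those in $\cC$. A multilinear functor on $\cC\times\cdots\times\cC$ that is right exact in each variable extends to a right exact functor on $\cC_n$. Two functors on $\cC_n$ that are both right exact, or both left exact, are isomorphic if they are naturally isomorphic on tensor products.

Let $\mu_n:\cC_n\to\cC$ be the right exact functor with
\[
\mu_n(M_1\otimes\cdots\otimes M_n)=M_1\boxtimes\cdots\boxtimes M_n.
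\]
The functor $W\mapsto\mu_n(W')'$ is left exact, so it has a left adjoint $\delta_n:\cC\to\cC_n$:
\begin{equation}\label{eq:delta}
\Hom_{V^{\otimes n}}(\delta_n(X),W)\cong\Hom_V(X,\mu_n(W')').
\end{equation}
In particular $\delta_1$ is the identity. Set
\[
\EE=\delta_2(V),\qquad\LL=\mu_2(\EE).
\]
By \eqref{eq:delta} and the symmetries of intertwining operators,
\begin{equation}\label{eq:E}
\Hom_{V^{\otimes2}}(\EE,A\otimes B)\cong\Hom_V(B',A).
\end{equation}
The module $\EE$ is the end $\int_XX\otimes X'$ studied in \cite{GZ4}. For rational $V$ one has $\EE=\bigoplus_iM^i\otimes M^{i'}$ and $\LL=\bigoplus_iM^i\boxtimes M^{i'}$.

\subsection{Conformal blocks}

Let $V$ be arbitrary. For $v\in V$, let $v^{(a)}\in V^{\otimes n}$ have $v$ in position $a$ and $\mathbf1$ elsewhere.

Let $s,t$ be local coordinates on a Riemann surface. At a point $p$, write $y=t-t(p)$ and $s-s(p)=c_0\exp(\sum_{n\ge1}c_ny^{n+1}\partial_y)y$, and put
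\[
R(s|t)=c_0^{L(0)}\exp\Big(\sum_{n\ge1}c_nL(n)\Big).
\]
These operators on $V$ satisfy $R(r|s)R(s|t)=R(r|t)$ \cite{FB}. The operator $R(z^{1/n}|z)$ is the $\Delta_n(z)$ of \cite{BDM}. Also $R(z^{-1}|z)=e^{zL(1)}(-z^{-2})^{L(0)}$, so the definition of the contragredient module reads
\begin{equation}\label{eq:contra}
Y_W(v,s)^{\mathrm t}=Y_{W'}\big(R(s^{-1}|s)v,\,s^{-1}\big).
\end{equation}
A \emph{$V$-form} on a Riemann surface assigns to each local coordinate $s$ holomorphic functions $\phi_s(v)$, linear in $v\in V$, such that $\phi_t(v)=\phi_s(R(s|t)v)$ on overlaps.

A \emph{pointed surface} $\fX$ is a compact Riemann surface with marked points $p_1,\dots,p_n$, at least one on each component, and local coordinates $\eta_a$ vanishing at $p_a$. A linear functional $\psi$ on a $V^{\otimes n}$-module $M$ is a \emph{conformal block} if for every $w\in M$ there is a $V$-form on the complement of the marked points whose Laurent expansions are
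\begin{equation}\label{eq:cb}
\phi_{\eta_a}(v)=\psi\big(Y_M(v^{(a)},\eta_a)w\big)\qquad(v\in V,\ 1\le a\le n).
\end{equation}
By the strong residue theorem this agrees with the definition through coinvariants \cite{FB,GZ1}. The space of conformal blocks is denoted by $\CB_\fX(M)$. It is a left exact contravariant functor of $M$.

We need the following results of Gui and Zhang.

\begin{theorem}[\cite{GZ1,GZ2,GZ3}]\label{thm:GZ}
Let $V$ be $C_2$-cofinite. All isomorphisms below are natural in the modules.
\begin{enumerate}[label=(\arabic*)]
\item $\CB_\fX(M)$ is finite-dimensional. It is unchanged when one adds a marked point carrying $V$.
\item Up to isomorphism, given by parallel transport, $\CB_\fX$ depends only on the genera of the components and on which marked points lie on each.
\item Let the marked points of $\fF$ be divided into $n$ incoming and $q$ outgoing ones, with an incoming point on each component. There is a functor $F_\fF:\cC_n\to\cC_q$ such that $\Hom(F_\fF(M),W)\cong\CB_\fF(M\otimes W')$.
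\item Let $\fG$ have $q+r$ marked points, and let $\fF\#\fG$ be obtained by sewing the outgoing points of $\fF$ to the first $q$ of them. Then for $M\in\cC_n$ and $X\in\cC_r$,
\[
\CB_\fG(F_\fF(M)\otimes X)\cong\CB_{\fF\#\fG}(M\otimes X).
\]
\end{enumerate}
\end{theorem}

By (2) we may write $\CB_\gamma$ for a connected surface of genus $\gamma$. For $V$-modules $A,B,W$ one has $\CB_0(A\otimes W')\cong\Hom(A,W)$ and $\CB_0(A\otimes B\otimes W')\cong\Hom(A\boxtimes B,W)$.

\subsection{Modular invariance and the $S$-matrix}\label{ss:S}

In this subsection $V$ is \emph{strongly finite}, that is, simple, self-dual and $C_2$-cofinite. We keep the notation $M^i$, $P^i$, $I$, $J$ of the introduction.

\begin{theorem}[\cite{Mc1,Mc3}]\label{thm:rigid}
$\cC$ is a factorizable finite ribbon category, and its duals are the contragredient modules.
\end{theorem}

Hence $\boxtimes$ and $\mu_n$ are exact, and the product of a projective module with any module is projective \cite{EGNO}. Since $\cC$ is unimodular \cite{ENO}, $P^i$ is also the injective hull of $M^i$, and $(P^i)'\cong P^{i'}$.

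Let $\Gr$ be the complexified Grothendieck ring of $\cC$, and let $\cP$ be the ideal spanned by the classes of projective modules. For projective $P$, the formula
\[
\langle P,[X]\rangle=\dim\Hom(P,X)=\dim\Hom(X,P)
\]
defines a linear form on $\Gr$. We have $\langle P^i,[X]\rangle=[X:M^i]$ and $\langle P\boxtimes X,y\rangle=\langle P,[X']y\rangle$.

For a module $W$, the \emph{open Hopf link} $\sigma(W)_X\in\operatorname{End}_V(X)$ is the partial trace over $W$ of the double braiding of $W$ and $X$. It is natural in $X$. If $\cC$ is identified with the modules over a finite-dimensional algebra $A$, then $A$ is symmetric and $\sigma(W)$ lies in the center $Z(A)$.

\begin{theorem}[{\cite[Section 8]{GR2}}]\label{thm:GR}
The map $\sigma:\Gr\to Z(A)$ is an injective algebra homomorphism, and $\sigma(\cP)$ is the Higman ideal of $A$. In particular, $\sigma(\cP)$ annihilates the Jacobson radical of $A$ and contains the identity element of every simple block.
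\end{theorem}

The simple blocks are indexed by $J$. For $j\in J$, let $\chi_j(x)$ be the scalar by which $\sigma(x)$ acts on $M^j$, and let $e_j\in\cP$ be the element mapped to the identity of the block of $M^j$. Then
\[
xe_j=\chi_j(x)e_j,\qquad\chi_i(e_j)=\delta_{ij}.
\]
Let $\mathcal N=\{y\in\cP:\chi_j(y)=0\text{ for all }j\in J\}$. If $y\in\mathcal N$, then $\sigma(y)$ vanishes on the simple blocks. On any other block it kills the nonzero radical, so it is not invertible there. The center of a block is local, so $\sigma(y)$ lies in the radical. It follows that
\begin{equation}\label{eq:P}
\cP=\bigoplus_{j\in J}\C e_j\oplus\mathcal N,\qquad\mathcal N\cP=0.
\end{equation}
In particular, every algebra homomorphism $\Gr\to\C$ that does not vanish on $\cP$ is one of the $\chi_j$.

The trace function $Z_W(v,\tau)=\tr_W o(v)e^{2\pi\mathrm i\tau(L(0)-c/24)}$ depends only on $[W]$, and so defines $Z_x$ for $x\in\Gr$. Put $(SZ)(v,\tau)=Z(\tau^{-L[0]}v,-1/\tau)$, where $L[0]$ is Zhu's grading operator. The identity $(-1)^{L[0]}=e^{L(1)}(-1)^{L(0)}$ gives
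\begin{equation}\label{eq:S2}
S^2Z_W=Z_{W'}.
\end{equation}
Let $X$ be a module that is projective over a finite-dimensional algebra $B$ acting by $V$-endomorphisms, and let $\varphi$ be a symmetric linear form on $B$. For an endomorphism $f$ of $X$ commuting with $V$ and $B$, there is a pseudo-trace function
\[
Z_X^\varphi(f)(v,\tau)=\tr_X^\varphi f\,o(v)e^{2\pi\mathrm i\tau(L(0)-c/24)}.
\]

\begin{theorem}[{\cite{Mi,GZ4}; \cite[Section 5]{Mc1}}]\label{thm:Mc}
There is a pair $(X,\varphi)$ with $SZ_V=Z_X^\varphi(1)$. For this pair, $SZ_W=Z_X^\varphi(\sigma(W)_X)$ for every module $W$.
\end{theorem}

Reversing the orientation of the closed strand of the Hopf link replaces $\sigma(W)$ by $\sigma(W')$ and does not affect Theorem \ref{thm:GR}. We use the orientation for which Theorem \ref{thm:Mc} holds as stated.

Let $\mathcal B$ be the span of the functions $Z_X^\varphi(f)$ for which $X$ has no projective composition factor. The $Z_{M^j}$, $j\in J$, are linearly independent modulo $\mathcal B$. To see this, let $\lambda$ be the lowest weight of $M^j$, and let $X$ have no composition factor $M^j$. The zero modes $o(v)$ form a finite-dimensional algebra of operators on the generalized weight space $(M^j\oplus X)_{[\lambda]}$. For this algebra $M^j_{[\lambda]}$ is simple and is not a composition factor of $X_{[\lambda]}$ (see \cite{DLM}). So some $o(v)$ is the identity on $M^j_{[\lambda]}$ and zero on $X_{[\lambda]}$, and it remains to compare coefficients of $e^{2\pi\mathrm i\tau(\lambda-c/24)}$.

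\begin{definition}
For a module $W$ and $j\in J$, define $S_{W,j}$ by
\[
SZ_W\equiv\sum_{j\in J}S_{W,j}Z_{M^j}\pmod{\mathcal B}.
\]
Put $S_{i,j}=S_{M^i,j}$ and $\widehat S_{i,j}=S_{P^i,j}=\sum_{a\in I}[P^i:M^a]\,S_{a,j}$.
\end{definition}

Such an expansion exists. Indeed, each $M^j$ with $j\in J$ is projective and injective, so the module $X$ in Theorem \ref{thm:Mc} splits canonically into multiples of the $M^j$ and a module with no projective composition factor. A pseudo-trace function on a multiple of $M^j$ is proportional to $Z_{M^j}$. Applying Theorem \ref{thm:Mc} to this splitting also gives
\begin{equation}\label{eq:Schi}
S_{W,j}=\chi_j(W)\,S_{0,j},\qquad SZ_{e_j}=S_{0,j}Z_{M^j}\qquad(j\in J).
\end{equation}

\section{Permutation Orbifolds}

In this section $V$ is arbitrary. The group $S_k$ acts on $V^{\otimes k}$ by $gv^{(a)}=v^{(g(a))}$. Fixed points are counted as cycles.

\subsection{The twisted modules $T_g(M)$}

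Let the cycles of $g$ have lengths $k_1,\dots,k_d$ and least elements $a_1,\dots,a_d$. The next statement is the theorem of \cite{BDM}, applied to one cycle at a time.

\begin{proposition}\label{prop:BDM}
There is an isomorphism $T_g$ from the category of $V^{\otimes d}$-modules to the category of $g$-twisted $V^{\otimes k}$-modules. It preserves underlying spaces and graded duals, and it is determined by
\begin{equation}\label{eq:BDM}
Y_{T_g(M)}\big(v^{(g^{-j}(a_i))},z\big)=Y_M\big((R(s|z)v)^{(i)},s\big),\qquad s=e^{2\pi\mathrm ij/k_i}z^{1/k_i}.
\end{equation}
\end{proposition}

\begin{proof}
A weak module for a tensor product, twisted by a tensor product of automorphisms, is the same thing as a space with mutually commuting weak twisted actions of the factors. By \cite{BDM}, the case $j=0$ of \eqref{eq:BDM} identifies weak $V$-module structures on a space with weak $V^{\otimes k_i}$-module structures twisted by the $i$-th cycle, and the two have the same commutant. This proves the statement for weak modules. The other values of $j$ follow from \eqref{eq:mono}.

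Let $L^{(i)}(0)$ be the grading operator of the $i$-th copy of $V$ on $M$. The grading operators of $M$ and $T_g(M)$ are $\sum_iL^{(i)}(0)$ and, up to a constant, $\sum_iL^{(i)}(0)/k_i$. An irreducible module of either kind is generated by a joint eigenvector of the $L^{(i)}(0)$. Acting on that vector with one factor at a time shows that the joint spectrum lies in a translate of $\mathbb Z_{\ge0}^d$. The joint eigenspaces are finite-dimensional, and these properties pass to modules of finite length with finitely many translates. So the two grading conditions are equivalent, and the graded duals coincide.
\end{proof}

\subsection{Intertwining maps and the covering surface}

We first show that Definition \ref{def:int} can be tested on generators.

\begin{lemma}\label{lem:gen}
In Definition \ref{def:int}, suppose that $(*)$ holds for all $u$ in a $G$-stable set generating $U$. Then $\psi$ is an intertwining map.
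\end{lemma}

\begin{proof}
Let $U^\psi$ be the space of all $u$ such that $\alpha u$ satisfies $(*)$ for every $\alpha\in G$. It is $G$-stable and contains $\mathbf 1$ and the generators. It is therefore enough to show that $u_nv$ satisfies $(*)$ whenever $u,v\in U^\psi$.

Let $u\in U^\psi$. By \eqref{eq:mono}, counterclockwise continuation around $1$ and $0$ takes $f_{u,w}$ to $f_{g^{-1}u,w}$ and $f_{h^{-1}u,w}$ respectively. Thus the branches of $f_{u,w}$ are the $f_{\alpha u,w}$. In particular, $f_{u,w}$ is a meromorphic function on the compact connected $G$-covering of $\mathbb P^1$ defined by this monodromy, restricted to a fixed sheet over $D$. Let $\cO_n\subset\cO$ consist of the meromorphic functions on this covering that are regular over $\C\setminus\{0,1\}$ and whose branches are all $O(|\zeta_x|^{-n})$ at each $x\in\{0,1,\infty\}$. This space is finite-dimensional.

Fix $u,v\in U^\psi$ and $w\in\mathcal W$. Choose $K\ge0$ such that $(\alpha u)_n(\beta v)=0$ for all $n\ge K$ and $\alpha,\beta\in G$. For $x,y\in\{0,1,\infty\}$ we have
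\begin{equation}\label{eq:sym}
(z-z')^KY_x(\alpha u,z)Y_y(\beta v,z')w=(z-z')^KY_y(\beta v,z')Y_x(\alpha u,z)w.
\end{equation}
This is clear for $x\ne y$, and for $x=y$ it is \eqref{eq:loc} or its transpose. Regard \eqref{eq:sym} as a series in $\zeta_x$ and $\zeta_y'=\zeta_y(z')$. The left side shows that the exponents of $\zeta'_y$ are bounded below, and the right side shows the same for $\zeta_x$. Let $-n$ be a lower bound for both, valid for all $x,y,\alpha,\beta$. Put
\[
\Psi_{xy}=(z-z')^K\psi\big(Y_x(u,z)Y_y(v,z')w\big).
\]

Fix $y$ and an exponent $b$. The coefficient of $(\zeta'_y)^b$ in $(z-z')^KY_y(v,z')w$ is a polynomial $\sum_iz^iw_i$ with $w_i\in\mathcal W$. Hence the coefficient of $(\zeta'_y)^b$ in $\Psi_{xy}$ is the expansion at $x$ of the function $\sum_iz^if_{u,w_i}$, which does not depend on $x$. Its branches are $\sum_iz^if_{\alpha u,w_i}$, so it lies in $\cO_n$ by the choice of $n$. By \eqref{eq:sym}, the same holds with the two variables exchanged.

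Identify each element of $\cO_n$ with its list of expansion coefficients, indexed by pairs $\lambda=(x,a)$. The coefficients of all the $\Psi_{xy}$ then form a matrix $\Psi(\lambda,\lambda')$ whose rows and columns lie in $\cO_n$. Choose a basis $f_i$ of $\cO_n$ and indices $\lambda_i$ with $f_i(\lambda_j)=\delta_{ij}$. Then $\Psi(\lambda,\lambda')=\sum_if_i(\lambda)\Psi(\lambda_i,\lambda')$. So all the $\Psi_{xy}$ are expansions of a single function $\Psi(z,z')\in\cO_n\otimes\cO_n$.

By \eqref{eq:prod}, transposed when $x=\infty$, the function $\frac1{j!}\partial_z^j\Psi(z,z')|_{z'=z}\in\cO$ has expansion $\psi(Y_x(u_{K-1-j}v,z)w)$ at each $x$. This proves $(*)$ for all products of $u$ and $v$.
\end{proof}

For $g,h\in S_k$, let $\pi:C\to\mathbb P^1$ be the $k$-sheeted covering, unramified over $\C\setminus\{0,1\}$, defined as follows. Its sheets over $D$ are $D_1,\dots,D_k$, and the counterclockwise loops around $1$ and $0$ take $D_a$ to $D_{g^{-1}(a)}$ and $D_{h^{-1}(a)}$. A large counterclockwise circle based in $D$ is homotopic to the first loop followed by the second, so it takes $D_a$ to $D_{(gh)^{-1}(a)}$.

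The points over $1$, $0$, $\infty$ thus correspond to the cycles of $g$, $h$, $gh$. At the point over $x$ given by a cycle of length $n$ with least element $a$, choose the local coordinate that equals $\zeta_x^{1/n}$ on $D_a$. Call this pointed surface $\fX_{g,h}$. Its components correspond to the orbits of $\langle g,h\rangle$. If an orbit $\Omega$ contains $d_\Omega$, $m_\Omega$, $q_\Omega$ cycles of $g$, $h$, $gh$, then by the Riemann--Hurwitz formula its component has genus
\begin{equation}\label{eq:RH}
\gamma_\Omega=\tfrac12\big(|\Omega|+2-d_\Omega-m_\Omega-q_\Omega\big).
\end{equation}

The following theorem is due to Gui \cite{G} when $M,N,W$ are tensor products of $V$-modules.

\begin{theorem}\label{thm:corr}
Let $g$, $h$, $gh$ have $d$, $m$, $q$ cycles, and let $M$, $N$, $W$ be modules for $V^{\otimes d}$, $V^{\otimes m}$, $V^{\otimes q}$. Then, as subspaces of $(M\otimes N\otimes W')^*$,
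\[
\mathcal I\binom{T_{gh}(W)}{T_g(M)\ T_h(N)}=\CB_{\fX_{g,h}}(M\otimes N\otimes W').
\]
\end{theorem}

\begin{proof}
Away from the marked points, $z=\pi$ is a local coordinate everywhere. So a $V$-form there is the same as a family of holomorphic functions $\phi_z(v)$, linear in $v$. Restricting to the sheets, this is the same as a linear family $f_1(v),\dots,f_k(v)\in\cO$ such that continuation around $1$ and $0$ takes $f_a(v)$ to $f_{g^{-1}(a)}(v)$ and $f_{h^{-1}(a)}(v)$.

Let $p$ be a marked point over $x$, with coordinate $\eta$. The entries of $R(\eta|z)$ and of its inverse are Laurent polynomials in $\eta$. Hence \eqref{eq:cb} at $p$ is equivalent to
\[
\phi_z(v)=\psi\big(Y((R(\eta|z)v)^{(p)},\eta)w\big)\qquad(v\in V).
\]
On a sheet $D_a$ adjacent to $p$, the right side equals $\psi(Y_x(v^{(a)},z)w)$. For $x=0,1$ this is \eqref{eq:BDM}. For $x=\infty$ it follows from \eqref{eq:BDM} and \eqref{eq:contra}, since $\eta=s^{-1}$ and $R(s^{-1}|s)R(s|z)=R(\eta|z)$.

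Therefore $\psi$ is a conformal block exactly when, for every $w$, there are functions $f_a(v)\in\cO$ with expansions $\psi(Y_x(v^{(a)},z)w)$ and with the monodromy described above. By \eqref{eq:mono}, that monodromy follows from the expansions. So the condition is $(*)$ for all the vectors $v^{(a)}$. These form an $S_k$-stable generating set, and Lemma \ref{lem:gen} applies.
\end{proof}

\section{Fusion Products of Twisted Modules}

From now on $V$ is $C_2$-cofinite, and $g$, $h$, $gh\in S_k$ have $d$, $m$, $q$ cycles.

\subsection{The fusion product of $T_g(M)$ and $T_h(N)$}

The following consequence of Theorem \ref{thm:GZ} is the vertex-algebraic form of Lyubashenko's construction \cite{Ly}; compare the discussion in \cite{GZ3}.

\begin{lemma}\label{lem:blocks}
Let $n,q\ge1$. Naturally in $M\in\cC_n$ and $W\in\cC_q$,
\[
\CB_\gamma(M\otimes W')\cong\Hom\big(\delta_q(\LL^{\boxtimes\gamma}\boxtimes\mu_n(M)),W\big).
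\]
\end{lemma}

\begin{proof}
Let $\fF$ be a sphere with $n$ incoming points and one outgoing point. The functor $F_\fF$ is right exact because $\CB_\fF$ is left exact. Repeated sewing of three-pointed spheres gives
\[
\CB_0(M_1\otimes\cdots\otimes M_n\otimes A')\cong\Hom(M_1\boxtimes\cdots\boxtimes M_n,A)
\]
for $V$-modules $M_1,\dots,M_n,A$. Hence $F_\fF\cong\mu_n$. Sewing $\fF$ to a surface of genus $\gamma$ now gives
\begin{equation}\label{eq:merge}
\CB_\gamma(M\otimes X)\cong\CB_\gamma(\mu_n(M)\otimes X).
\end{equation}
Applying this to both $M$ and $W'$, we get
\[
\CB_0(M\otimes W')\cong\Hom(\mu_n(M),\mu_q(W')')\cong\Hom(\delta_q\mu_n(M),W).
\]
This is the case $\gamma=0$.

In particular, a sphere with one incoming and two outgoing points sends $V$ to $\EE$. Sewing both outgoing points to a connected surface raises its genus by one. So for $\gamma\ge1$,
\[
\CB_\gamma(X)\cong\CB_\gamma(V\otimes X)\cong\CB_{\gamma-1}(\EE\otimes X)\cong\CB_{\gamma-1}(\LL\otimes X),
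\]
by parts (1) and (4) of Theorem \ref{thm:GZ} and by \eqref{eq:merge}. Thus $\CB_\gamma(M\otimes W')\cong\CB_0(\LL^{\otimes\gamma}\otimes\mu_n(M)\otimes W')$, and the case $\gamma=0$ finishes the proof.
\end{proof}

For each orbit $\Omega$ of $\langle g,h\rangle$, define a right exact functor
\[
\Phi_\Omega:\cC_{d_\Omega+m_\Omega}\to\cC_{q_\Omega},\qquad
\Phi_\Omega(X)=\delta_{q_\Omega}\big(\LL^{\boxtimes\gamma_\Omega}\boxtimes\mu_{d_\Omega+m_\Omega}(X)\big).
\]
Group the tensor factors by orbits, and let $\Phi_{g,h}:\cC_{d+m}\to\cC_q$ be the right exact functor with $\Phi_{g,h}(\bigotimes_\Omega X_\Omega)=\bigotimes_\Omega\Phi_\Omega(X_\Omega)$.

\begin{theorem}\label{thm:main}
Let $V$ be any $C_2$-cofinite vertex operator algebra and let $g,h\in S_k$. The fusion product of any $g$-twisted module with any $h$-twisted module exists. Naturally in $M\in\cC_d$ and $N\in\cC_m$,
\[
T_g(M)\boxtimes T_h(N)\cong T_{gh}\big(\Phi_{g,h}(M\otimes N)\big).
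\]
In particular, \eqref{eq:intro1} holds when $\langle g,h\rangle$ is transitive.
\end{theorem}

\begin{proof}
Consider the two functors
\[
\CB_{\fX_{g,h}}(X\otimes W')\qquad\text{and}\qquad\Hom(\Phi_{g,h}(X),W)
\]
of $X\in\cC_{d+m}^{\mathrm{op}}$ and $W\in\cC_q$. Both are left exact in each variable. If $X=\bigotimes_\Omega X_\Omega$ and $W=\bigotimes_\Omega W_\Omega$, both are tensor products over the orbits, and the factors are naturally isomorphic by Lemma \ref{lem:blocks} and \eqref{eq:RH}. By Section \ref{ss:cat}, the two functors are isomorphic.

Take $X=M\otimes N$. Theorem \ref{thm:corr} and Proposition \ref{prop:BDM} give
\[
\mathcal I\binom{T_{gh}(W)}{T_g(M)\ T_h(N)}\cong\Hom\big(T_{gh}(\Phi_{g,h}(M\otimes N)),T_{gh}(W)\big),
\]
naturally in $M$, $N$ and $W$. By Proposition \ref{prop:BDM}, this covers all twisted modules.
\end{proof}

\begin{remark}\label{rem:k2}
For $g=(1,2)$ the theorem gives $T_g(V)\boxtimes T_g(V)\cong\EE$. Identify $\cC$ with the modules over a finite-dimensional algebra $A$, and use contragredients in the second factor to identify $\cC_2$ with $A$-bimodules. By \eqref{eq:E}, $\EE$ is the regular bimodule $A$. If it is a direct sum of nonzero products $X_i\otimes Y_i$, then all $X_i$ and $Y_i$ are projective, so $A$ is a projective bimodule and hence semisimple. Thus for non-rational $V$ this product is not a direct sum of tensor products.

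The same example shows that some finiteness assumption is needed. For arbitrary $V$, the surface $\fX_{g,g}$ is a sphere, and the four-point functions $\langle x',Y(u,z_1)Y(v,z_2)x\rangle$ give a nonzero intertwining map into $X\otimes X'$ for every irreducible $X$. So the fusion product does not exist, as a module of finite length, if $V$ has infinitely many irreducible modules.
\end{remark}

\subsection{The fusion product of $T_g^{i_1,\dots,i_d}$ and $T_h^{j_1,\dots,j_m}$ in terms of the $S$-matrix}

In this subsection $V$ is strongly finite. For $y\in\Gr$, let $\tr(y)$ be the trace of multiplication by $y$ on $\Gr$. Put $\ell_j=\chi_j(\LL)$ for $j\in J$.

\begin{lemma}\label{lem:calc}
Let $P$ be projective, $x\in\Gr$ and $j\in J$.
\begin{enumerate}[label=(\arabic*)]
\item $[\EE:M^a\otimes M^b]=[P^{b'}:M^a]$, and $[\LL]=\sum_{b\in I}[P^{b'}][M^b]$.
\item $\langle P,x[\LL]\rangle=\tr([P']x)$.
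\item If $y\in\cP$, then $\tr(y)=\sum_{i\in J}\chi_i(y)$. If $y\in\cP^2$, then $y=\sum_{i\in J}\chi_i(y)e_i$.
\item $\ell_j\ne0$, and $\langle P,e_j\rangle=\chi_j(P')/\ell_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The injective hull of $M^a\otimes M^b$ is $P^a\otimes P^b$. By \eqref{eq:E}, the multiplicity is $\dim\Hom(P^{b'},P^a)=[P^{b'}:M^a]$. The second formula follows because $\mu_2$ is exact.

(2) By (1),
\[
\langle P,x[\LL]\rangle=\sum_b\langle P\boxtimes P^b,x[M^b]\rangle=\sum_b\langle P^b,[P']x[M^b]\rangle=\tr([P']x).
\]

(3) This follows from \eqref{eq:P}, since the $e_i$ are orthogonal idempotents of rank one and the elements of $\mathcal N$ are nilpotent.

(4) Taking $x=e_j$ in (2) gives $\ell_j\langle P,e_j\rangle=\chi_j(P')$. Since $e_j\in\cP$ and $\chi_j(e_j)=1$, the right side is nonzero for some $P$. So $\ell_j\ne0$.
\end{proof}

The next lemma connects $\LL$ with the modular transformation.

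\begin{lemma}\label{lem:norm}
$\ell_jS_{0,j}^2=1$ for every $j\in J$.
\end{lemma}

\begin{proof}
Apply $S$ to the second identity in \eqref{eq:Schi}. By \eqref{eq:S2},
\[
Z_{e_j'}=S_{0,j}\,SZ_{M^j},
\]
where $x\mapsto x'$ is the linear extension of the contragredient. Compare the coefficients of $Z_{M^i}$ modulo $\mathcal B$, for $i\in J$. On the left we get $\langle M^{i'},e_j\rangle=\chi_j(M^i)/\ell_j$, by Lemma \ref{lem:calc}(4). On the right we get $S_{0,j}S_{0,i}\chi_i(M^j)$, by \eqref{eq:Schi}. Hence
\begin{equation}\label{eq:rec}
\chi_j(M^i)=\ell_jS_{0,i}S_{0,j}\,\chi_i(M^j)\qquad(i,j\in J).
\end{equation}

The Frobenius--Perron dimension is an algebra homomorphism $\Gr\to\C$ that is positive on every nonzero module \cite{EGNO}. It does not vanish on $\cP$, so it equals $\chi_a$ for some $a\in J$. Taking $i=j=a$ in \eqref{eq:rec} gives $\ell_aS_{0,a}^2=1$. For general $j$, two applications of \eqref{eq:rec} give
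\[
\chi_a(M^j)=\ell_aS_{0,j}S_{0,a}\,\chi_j(M^a)=(\ell_aS_{0,a}^2)(\ell_jS_{0,j}^2)\,\chi_a(M^j).
\]
Since $\chi_a(M^j)>0$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:verlinde}
Let $X_1,\dots,X_n$ be $V$-modules, at least $r\ge1$ of which are projective. If $2\gamma+r\ge3$, or if $V$ is rational, then
\[
\dim\CB_\gamma(X_1\otimes\cdots\otimes X_n)=\sum_{j\in J}\frac{S_{X_1,j}\cdots S_{X_n,j}}{S_{0,j}^{\,2\gamma-2+n}}.
\]
\end{proposition}

\begin{proof}
Adding a factor $V$ changes neither side. So we may assume $n\ge2$, and also $r\ge3$ if $V$ is rational. Let $X_1$ be projective. By Lemma \ref{lem:blocks}, the dimension is
\[
\langle X_1',y\rangle,\qquad y=[\LL]^\gamma[X_2]\cdots[X_n].
\]
If $\gamma\ge1$, parts (2) and (3) of Lemma \ref{lem:calc} give
\[
\langle X_1',y\rangle=\tr\big([\LL]^{\gamma-1}[X_1]\cdots[X_n]\big)=\sum_{j\in J}\ell_j^{\gamma-1}\chi_j(X_1)\cdots\chi_j(X_n).
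\]
If $\gamma=0$, then $r\ge3$ and $y\in\cP^2$. Parts (3) and (4) give $\langle X_1',y\rangle=\sum_j\chi_j(y)\chi_j(X_1)/\ell_j$, which is the same sum. Finally, substitute $\ell_j=S_{0,j}^{-2}$ and $\chi_j(X)=S_{X,j}/S_{0,j}$.
\end{proof}

\begin{theorem}\label{thm:S}
Let $V$ be simple, self-dual and $C_2$-cofinite. Let $\langle g,h\rangle$ be transitive, let $\gamma=(k+2-d-m-q)/2$, and put $\mathcal T=T_g^{i_1,\dots,i_d}\boxtimes T_h^{j_1,\dots,j_m}$.
\begin{enumerate}[label=(\arabic*)]
\item If $k>d+m$, or if $V$ is rational, then for all labels
\[
[\mathcal T:T_{gh}^{t_1,\dots,t_q}]=\sum_{j\in J}\frac{S_{i_1,j}\cdots S_{i_d,j}\,S_{j_1,j}\cdots S_{j_m,j}\,\widehat S_{t_1',j}\cdots\widehat S_{t_q',j}}{S_{0,j}^{\,k}}.
\]
\item If $k\le d+m$ and $V$ is not rational, this formula fails for some labels.
\item Suppose that $r\ge1$ of the labels $i_1,\dots,i_d,j_1,\dots,j_m$ lie in $J$. Then $\mathcal T$ is projective. If also $2\gamma+r\ge3$, the multiplicity of $T_{gh}(P^{t_1}\otimes\cdots\otimes P^{t_q})$ as a direct summand of $\mathcal T$ is
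\[
\sum_{j\in J}\frac{S_{i_1,j}\cdots S_{i_d,j}\,S_{j_1,j}\cdots S_{j_m,j}\,S_{t_1',j}\cdots S_{t_q',j}}{S_{0,j}^{\,k}}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $X=M^{i_1}\otimes\cdots\otimes M^{i_d}\otimes M^{j_1}\otimes\cdots\otimes M^{j_m}$. By Theorems \ref{thm:corr} and \ref{thm:main},
\begin{equation}\label{eq:hom}
\Hom(\mathcal T,T_{gh}(W))\cong\CB_\gamma(X\otimes W').
\end{equation}
The definition of $\gamma$ gives $2\gamma-2+(d+m+q)=k$. In particular, $k>d+m$ is equivalent to $2\gamma+q\ge3$.

(1) Take $W=P^{t_1}\otimes\cdots\otimes P^{t_q}$, the injective hull of $M^{t_1}\otimes\cdots\otimes M^{t_q}$. The dimension of \eqref{eq:hom} is then the required multiplicity. The module $W'$ has the $q$ projective factors $P^{t_1'},\dots,P^{t_q'}$, so Proposition \ref{prop:verlinde} applies.

(2) Here $\gamma=0$ and $q\le2$. Since $V$ is not rational, $\cC$ is not semisimple, so $J\ne I$.

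If $q=1$, set all input labels other than $i_1$ equal to $0$. Then $\mathcal T=T_{gh}^{i_1}$, and the multiplicities form the identity matrix in $(i_1,t_1)$. Its rank is $|I|>|J|$.

If $q=2$, set all input labels equal to $0$. Then $\mathcal T=T_{gh}(\EE)$, and by Lemma \ref{lem:calc}(1) the multiplicities form the Cartan matrix in $(t_1,t_2')$. This matrix is the direct sum of the identity matrix on $J$ and a nonzero matrix on $I\setminus J$, so again its rank exceeds $|J|$.

In both cases the right side of the formula is a matrix of rank at most $|J|$.

(3) The module $\LL^{\boxtimes\gamma}\boxtimes\mu_{d+m}(X)$ is projective. The functor $\delta_q$ preserves projectives, since it is left adjoint to an exact functor. So $\mathcal T$ is projective, and the required multiplicity is the dimension of \eqref{eq:hom} for $W=M^{t_1}\otimes\cdots\otimes M^{t_q}$. Apply Proposition \ref{prop:verlinde}.
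\end{proof}

\begin{remark}
For intransitive $\langle g,h\rangle$, the multiplicities are the products of those for the orbits. In the exceptional range $k\le d+m$, Theorem \ref{thm:main} still gives
\[
[\mathcal T:T_{gh}^{t_1,\dots,t_q}]=\dim\Hom_V\big(\mu_{d+m}(X),\,P^{t_1}\boxtimes\cdots\boxtimes P^{t_q}\big).
\]
The main theorem of \cite{DXY} concerns powers $g^s,g^r$ of a $k$-cycle with $1\le s,r<k$ and $\gcd(s,r)=1$. There $d=\gcd(s,k)$ and $m=\gcd(r,k)$ are coprime and at most $k/2$, so $k>d+m$ unless $k=2$.
\end{remark}

\section{Iterated Products and $T_g(V)^{\boxtimes k}$}

\begin{proposition}\label{prop:iter}
Let $V$ be $C_2$-cofinite, and let $g_1,\dots,g_n\in S_k$, $n\ge2$, generate a transitive group. Suppose that $g_a$ has $d_a$ cycles and that $g_1\cdots g_n$ has $q$ cycles. Let $M_a\in\cC_{d_a}$. Then, with any bracketing,
\[
T_{g_1}(M_1)\boxtimes\cdots\boxtimes T_{g_n}(M_n)\cong T_{g_1\cdots g_n}\Big(\delta_q\big(\LL^{\boxtimes\gamma}\boxtimes\mu_{d_1+\cdots+d_n}(M_1\otimes\cdots\otimes M_n)\big)\Big),
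\]
where $2\gamma-2=(n-1)k-d_1-\cdots-d_n-q$.
\end{proposition}

\begin{proof}
Without assuming transitivity, we show by induction that the left side is $T_{g_1\cdots g_n}(F_\fX(M_1\otimes\cdots\otimes M_n))$ for a pointed surface $\fX$ with the following properties. Its incoming points correspond to the cycles of the $g_a$, and its outgoing points to the cycles of $g_1\cdots g_n$. Its components correspond to the orbits of $\langle g_1,\dots,g_n\rangle$, each marked point lying on the component whose orbit contains its cycle. The complement of the marked points has Euler characteristic $-(n-1)k$.

For $n=2$, take $\fX_{g_1,g_2}$ and use Theorem \ref{thm:corr}. In general, the outermost product has two factors, twisted by some $g$ and $h$. Sew the surface of each factor that is itself a product to the corresponding incoming points of $\fX_{g,h}$. By Theorems \ref{thm:corr} and \ref{thm:GZ}(4), the resulting surface computes the whole product. Sewing merges the components whose orbits meet, and it adds the Euler characteristics of the punctured surfaces. This completes the induction.

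In the transitive case $\fX$ is connected of genus $\gamma$, and Lemma \ref{lem:blocks} applies.
\end{proof}

For $k\ge2$ and $g=(1,2,\dots,k)$, take $n=k$, all $g_a=g$ and all $M_a=V$. This gives
\[
T_g(V)^{\boxtimes k}\cong\delta_k\big(\LL^{\boxtimes(k-1)(k-2)/2}\big).
\]
If $V$ is strongly finite and $k\ge3$, the argument for Theorem \ref{thm:S}(1) then yields
\[
\big[T_g(V)^{\boxtimes k}:M^{t_1}\otimes\cdots\otimes M^{t_k}\big]=\sum_{j\in J}\frac{\widehat S_{t_1',j}\cdots\widehat S_{t_k',j}}{S_{0,j}^{\,k(k-2)}}.
\]
For rational $V$ this is \cite[Proposition 5.1]{DXY}.

\section{Example: The Triplet Algebras $\mathcal W(p)$}

For $p\ge2$, the triplet algebra $V=\mathcal W(p)$ is strongly finite and not rational \cite{AM}. We take the following facts from \cite{TW}. The irreducible modules are $X_s^\pm$ for $1\le s\le p$. They are self-dual, and $X_1^+=V$. The projective ones are $X_p^\pm$, and for $s<p$ the projective covers satisfy $[P_s^\pm]=2[X_s^\pm]+2[X_{p-s}^\mp]$. With $X_0^\pm=0$, the Grothendieck ring is determined by
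\[
[X_1^-][X_s^\pm]=[X_s^\mp],\qquad
[X_2^+][X_s^\pm]=[X_{s-1}^\pm]+[X_{s+1}^\pm]\ \ (s<p),\qquad
[X_2^+][X_p^\pm]=[P_{p-1}^\pm].
\]

Put $\varepsilon(X_s^+)=(-1)^{s-1}$ and $\varepsilon(X_s^-)=(-1)^{p+s-1}$. The maps
\[
\chi_+(X_s^\pm)=s,\qquad\chi_-(X_s^\pm)=\varepsilon(X_s^\pm)\,s
\]
are algebra homomorphisms that do not vanish on $\cP$. They are therefore the two characters $\chi_j$, $j\in J$. By Lemma \ref{lem:calc}(1), both take the value
\[
2\Big(\sum_{s<p}2ps+p^2\Big)=2p^3
\]
on $\LL$. Hence $S_{0,j}^2=1/(2p^3)$ by Lemma \ref{lem:norm}.

Let $\langle g,h\rangle$ be transitive with $k>d+m$. Theorem \ref{thm:S} gives
\[
\big[T_g^{i_1,\dots,i_d}\boxtimes T_h^{j_1,\dots,j_m}:T_{gh}^{t_1,\dots,t_q}\big]
=(1+\varepsilon)(2p^3)^{\gamma-1}\prod_a\chi_+(M^{i_a})\prod_b\chi_+(M^{j_b})\prod_c\chi_+(P^{t_c}).
\]
Here $\varepsilon$ is the product of the signs of all $d+m+q$ labels, and $\chi_+(P^t)$ equals $p$ if $t\in J$ and $2p$ otherwise.

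For instance, let $p=2$ and $g=(1,2,3,4)$. The pair $(g,g)$ has $d=m=1$, $q=2$ and $\gamma=1$, so
\[
[T_g(V)\boxtimes T_g(V)]=32\sum_{\alpha,\beta=\pm}[T_{g^2}(X_1^\alpha\otimes X_1^\beta)]+8\sum_{\alpha,\beta=\pm}[T_{g^2}(X_2^\alpha\otimes X_2^\beta)].
\]
For $p=2$ and $g=(1,2)$ we are in the exceptional range, and
\[
[T_g(V)\boxtimes T_g(V)]=[\EE]=2\sum_{\alpha,\beta=\pm}[X_1^\alpha\otimes X_1^\beta]+[X_2^+\otimes X_2^+]+[X_2^-\otimes X_2^-].
\]
In this case the right side of \eqref{eq:intro2} would give $X_2^+\otimes X_2^+$ the multiplicity $1/2$.

\end{document}
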